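\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Cost}{\operatorname{Cost}}
\newcommand{\Rate}{\operatorname{Rate}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\uhr}{\mathbin{\upharpoonright}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Extraction of information]{Extraction of information:\\ Lowering the dimension of a Turing degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

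\begin{abstract}
Changing a small fraction of the bits of a random sequence can lower its effective dimension. We determine exactly how much of the loss can be repaired by computation. If $X$ has dimension $1$ and $Y$ differs from $X$ on a set of upper density at most $\delta$, where $0<\delta\leq 1/2$, then the sequences computable from $Y$ have dimensions whose supremum is at least
\[
\max_{0\leq p\leq 1/2-\delta}\frac{1-H(p+\delta)}{1-H(p)},
\]
where $H$ is binary entropy. For every such $X$ there is a $Y$ that has exactly this dimension and computes nothing of higher dimension.

More generally, for all $t\leq s$ we find the least Besicovitch distance between a sequence of dimension $s$ and a Turing degree of dimension $t$. The case $t=s$ gives a new proof of Miller's theorem that dimension cannot always be extracted. The optimal extractor simply rounds its input to a covering code. Its optimality among all Turing reductions comes from a robust form of Harper's isoperimetric theorem.
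\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Mayordomo~\cite{May}, Lutz's \emph{effective} (\emph{Hausdorff}) \emph{dimension}~\cite{Lutz} of a sequence $X\in 2^\omega$ can be written in terms of prefix-free complexity as
\[
\dim(X)=\liminf_{n\to\infty}\frac{K(X\uhr n)}{n}.
\]
There are two natural ways to alter this rate of information. We can change some of the bits of $X$, or we can use $X$ as an oracle to compute a new sequence. This paper is about how the two operations interact.

Changes are measured by the \emph{Besicovitch distance} $d(X,Y)$, the upper density of the set on which $X$ and $Y$ differ. Write $\A_s$ for the class of sequences of dimension $s$, and $H$ for the binary entropy function. Greenberg, Miller, Shen, and Westrick found the cheapest way to lower dimension.

\begin{thm}[{\cite[Section 3]{GMSW}}]\label{thm:gmsw}
Let $0\leq t\leq s\leq 1$. The least distance between a member of $\A_s$ and a member of $\A_t$ is $H^{-1}(s-t)$. When $s=1$, every member of $\A_1$ is at this distance from $\A_t$.
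\end{thm}

Goh, Miller, Soskova, and Westrick~\cite{Goh} then showed that Bernoulli randoms attain this minimum. They also found the largest value of $d(X,\A_t)$ for $X\in\A_s$, which occurs when the information in $X$ is coded redundantly.

These results do not say whether the damage is permanent. The new sequence $Y$ has dimension $t$, but it may compute something better. The relevant quantity is the \emph{dimension of the Turing degree} of $Y$,
\[
\dim_T(Y)=\sup\{\dim(Z) : Z\leq_T Y\}.
\]
The dimension extraction problem of Reimann and Terwijn asked whether positive dimension can always be increased by a computation. Nies and Reimann~\cite{NR} gave a negative answer for weak truth-table reductions, and Miller settled the problem. Let
\[
\M_t=\{Y\in 2^\omega : \dim(Y)=\dim_T(Y)=t\}.
\]

\begin{thm}[Miller~\cite{Miller}]\label{thm:miller}
The class $\M_{1/2}$ is nonempty, and has a $\Delta^0_2$ member.
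\end{thm}

The introduction of~\cite{GMSW} connects the two subjects by raising the possibility that a slightly damaged random sequence can be repaired by a computation. How far, then, must a random sequence be moved for its dimension to drop irreversibly to $t$? Take $t=1/2$. Theorem~\ref{thm:gmsw} gives the lower bound $H^{-1}(1/2)\approx 0.110$. By \cite[Theorem 4.1]{GMSW}, Miller's sequence is within $1/2-H^{-1}(1/2)\approx 0.390$ of \emph{some} random sequence. We show that the answer is about $0.115$, and that it is the same for \emph{every} random sequence. In general, for $0\leq t\leq s\leq 1$, define
\[
\Cost(s,t)=\max_{0\leq p\leq 1/2}\Bigl(H^{-1}\bigl(s-t+tH(p)\bigr)-p\Bigr).
\]

\begin{thm}\label{thm:main}
Let $0\leq t\leq s\leq 1$.
\begin{enumerate}
\item If $\dim(X)\geq s$ and $\dim_T(Y)\leq t$, then $d(X,Y)\geq\Cost(s,t)$.
\item There are $X\in\A_s$ and $Y\in\M_t$ with $d(X,Y)=\Cost(s,t)$.
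\item If $s=1$, then $X$ in \textup{(2)} can be any sequence of dimension $1$.
\end{enumerate}
\end{thm}

Both earlier theorems are visible in this statement. The term $p=0$ in the definition of $\Cost(s,t)$ is the bound of Theorem~\ref{thm:gmsw}. And $\Cost(s,s)=0$, so the case $t=s$ recovers Miller's theorem, apart from the $\Delta^0_2$ bound. Our proof does not use his result.

Solving for $t$ gives the exact amount of dimension that one is guaranteed to be able to extract from a corrupted sequence. For $0<\delta\leq H^{-1}(s)$, let
\[
\Rate(s,\delta)=\max_{0\leq p\leq 1/2-\delta}\frac{s-H(p+\delta)}{1-H(p)}.
\]

\begin{thm}\label{thm:rate}
Let $0<\delta\leq H^{-1}(s)$. Among sequences $Y$ within distance $\delta$ of a sequence of dimension $s$, the least value of $\dim_T(Y)$ is $\Rate(s,\delta)$. If $\dim(X)=1$, then
\[
\{\dim_T(Y) : d(X,Y)\leq\delta\}=[\Rate(1,\delta),1].
\]
\end{thm}

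Part of the damage can always be undone: $\Cost(s,t)>H^{-1}(s-t)$ whenever $0<t<s$. For small $\delta$ the difference is in the order of magnitude. A density $\delta$ of changes can remove $H(\delta)\sim\delta\log(1/\delta)$ from the dimension of a random sequence, but never more than $6\delta$ from the dimension of its degree (Corollary~\ref{cor:strict}).

The extractor behind Theorem~\ref{thm:main}(1) makes \emph{more} changes. It moves each chunk of $Y$ to a nearby word of a covering code of radius $p$, and outputs the index of that word. The work in this paper is to show that no Turing reduction does better, however partial it is and however far it reads. Since the extractor is a truth-table reduction, both theorems also hold for truth-table and weak truth-table degrees.

Sequences near a random have been studied as oracles before. Freer and Kjos-Hanssen~\cite{FKH} used them to defeat one extractor at a time, obtaining a non-reducibility in the Medvedev degrees. Hirschfeldt, Jockusch, Kuyper, and Schupp~\cite{HJKS} and Greenberg, Miller, and Nies~\cite{GMN} studied the sets that are computable from all sequences near a given random. Bienvenu, Doty, and Stephan~\cite{BDS} proved that $\dim_T(Y)\geq\dim(Y)/\dim_P(Y)$, which gives no gain when the packing dimension $\dim_P(Y)$ is $1$. Harper's theorem~\cite{Harper} was applied to Kolmogorov complexity by Buhrman, Fortnow, Newman, and Vereshchagin~\cite{BFNV}. Posobin and Shen~\cite{PS}, following Ahlswede, G\'acs, and K\"orner~\cite{AGK}, combined the Wyner--Ziv entropy inequality with concentration of measure to analyze random noise. We use the same two tools.

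Theorem~\ref{thm:main}(1) is proved in Section~\ref{sec:extract}. Section~\ref{sec:harper} contains the finite combinatorics, including a version of our result for functions on the Boolean cube (Corollary~\ref{cor:finite}). The remaining parts of Theorem~\ref{thm:main}, and Theorem~\ref{thm:rate}, are proved in Section~\ref{sec:lower}.

\section{Preliminaries}

Logarithms are in base $2$. For an interval $I$ of integers, $2^I$ is the cube of binary strings indexed by $I$. We write $\mu$ for the uniform probability measure on any cube and on $2^\omega$, and $\overline Q$ for the complement of a set $Q$. The symbol $+$ between strings or sequences denotes bitwise addition modulo $2$, with a shorter summand padded by $0$'s. For sets, $A+D=\{x+y: x\in A,\ y\in D\}$. The \emph{weight} $\wt(x)$ is the number of $1$'s in $x$. For $x,y\in 2^n$ we put $d(x,y)=\wt(x+y)/n$, so that $d(X,Y)=\limsup_n d(X\uhr n,Y\uhr n)$.

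\subsection*{Entropy and covering codes}

Let $H(p)=-p\log p-(1-p)\log(1-p)$, and let $H^{-1}\colon[0,1]\to[0,1/2]$ be the inverse of its increasing branch. It is convenient to set
\[
H^*(p)=H(\min\{p,1/2\}),
\]
a nondecreasing concave function on $[0,\infty)$. At most $2^{H^*(p)n}$ strings of length $n$ have weight at most $pn$. Shannon entropy is denoted by $\HH$.

For $q,\eta\in[0,1/2]$, let $q*\eta=q+\eta(1-2q)$. We need the convexity statement behind Mrs.\ Gerber's lemma.

\begin{lem}[Wyner and Ziv~\cite{WZ}]\label{lem:wz}
For each $\eta\in[0,1/2]$, the function $h\mapsto H(H^{-1}(h)*\eta)$ is convex on $[0,1]$.
\end{lem}

Fix a rational $p\in(0,1/2)$. By Delsarte and Piret~\cite{DP}, for every $n$ there is a set of at most $2^{(1-H(p))n+O(\log n)}$ strings, called \emph{centers}, such that each $y\in 2^n$ has $d(y,c)\leq p$ for some center $c$. Exhaustive search finds such a \emph{covering code} from $n$.

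\subsection*{Concentration of measure}

McDiarmid's inequality~\cite{McD} concerns a function $f$ of independent random bits such that changing bit $j$ changes $f$ by at most $a_j$. It says that for $\lambda\geq0$, each of the events $f\geq\E f+\lambda$ and $f\leq\E f-\lambda$ has probability at most $\exp(-2\lambda^2/\sum a_j^2)$. The following consequence is standard.

\begin{lem}\label{lem:conc}
Give $2^I$ the metric $\sum\{a_j : x(j)\neq y(j)\}$, where all $a_j>0$. Let $A\subseteq 2^I$ be nonempty and let $A'$ be the set of points at distance more than $\lambda$ from $A$. Then $\mu(A)\mu(A')\leq\exp(-\lambda^2/\sum a_j^2)$.
\end{lem}
\begin{proof}
Let $f$ be the distance to $A$ and let $\lambda_0=\min\{\E f,\lambda\}$. The lower tail bound gives $\mu(A)\leq\exp(-2\lambda_0^2/\sum a_j^2)$. The upper tail bound gives $\mu(A')\leq\exp(-2(\lambda-\lambda_0)^2/\sum a_j^2)$. Multiply these.
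\end{proof}

\subsection*{Randomness and dimension}

Our reference for algorithmic randomness is~\cite{DH}. The packing dimension of $X$ is $\dim_P(X)=\limsup_n K(X\uhr n)/n$. A Martin-L\"of random $R$ satisfies $K(R\uhr n)\geq n-O(1)$. It also passes Solovay tests: if the open sets $V_\ell$ are uniformly c.e.\ and $\sum\mu(V_\ell)<\infty$, then $R$ lies in only finitely many of them. We use two results from~\cite{GMSW}. The first, Proposition 3.1 there, is
\begin{equation}\label{eq:cont}
|\dim(X)-\dim(Y)|\leq H^*(d(X,Y)).
\end{equation}
The second, Theorem 1.7 there, is that every sequence of dimension $1$ is at distance $0$ from a Martin-L\"of random.

\subsection*{The functions Cost and Rate}

Both functions express the inequality
\begin{equation}\label{eq:star}
s-H^*(p+\delta)\leq t\,(1-H(p))\quad\text{for all }p\in[0,1/2].
\end{equation}
Indeed, let $0\leq t\leq s\leq1$ and $\delta\geq0$. Solving for $\delta$ shows that \eqref{eq:star} is equivalent to $\delta\geq\Cost(s,t)$. If $0<\delta\leq H^{-1}(s)$, then solving for $t$ shows that it is also equivalent to $t\geq\Rate(s,\delta)$. Here the values $p>1/2-\delta$ can be ignored, as they make the left side nonpositive. Note that $0\leq\Rate(s,\delta)\leq s$, and that $\Cost(s,t)$ is strictly increasing in $s$.

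\section{Extracting dimension with covering codes}\label{sec:extract}

\begin{prop}\label{prop:extract}
For each rational $p\in(0,1/2)$ there is a total Turing functional $\Gamma_p$ such that for all $X,Y\in2^\omega$,
\[
\dim(\Gamma_p^Y)\geq\frac{\dim(X)-H^*(p+d(X,Y))}{1-H(p)}.
\]
\end{prop}
\begin{proof}
Cut $Y$ into consecutive chunks of lengths $1,2,3,\dots$, and let $n_j$ be the total length of the first $j$ chunks. Replace each chunk by the first center within distance $p$ of it, in the covering code of that length. Call the resulting sequence $\widehat Y$. Since $n_{j+1}/n_j\to1$, we have $d(Y,\widehat Y)\leq p$. So \eqref{eq:cont} gives
\[
\dim(\widehat Y)\geq\dim(X)-H^*(p+d(X,Y)).
\]

Let $\Gamma_p^Y$ be the concatenation of the indices of these centers. The $j$th index is written with a fixed positive number of bits, which is at most $(1-H(p))j+O(\log j)$. Suppose that $\Gamma_p^Y\uhr i$ contains exactly $j$ complete indices. Then $i\leq(1-H(p)+o(1))n_j$, and $\widehat Y\uhr n_j$ can be computed from $\Gamma_p^Y\uhr i$. Hence $\dim(\Gamma_p^Y)\geq\dim(\widehat Y)/(1-H(p))$.
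\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Let $\delta=d(X,Y)$. As $\dim(\Gamma_p^Y)\leq t$, the inequality in \eqref{eq:star} holds for all rational $p\in(0,1/2)$. By continuity it holds on $[0,1/2]$, so $\delta\geq\Cost(s,t)$.
\end{proof}

\begin{cor}\label{cor:strict}\
\begin{enumerate}
\item If $0<t<s$, then $\Cost(s,t)>H^{-1}(s-t)$. So a sequence of dimension $t$ that is as close as possible to a sequence of dimension $s$ always computes a sequence of dimension greater than $t$.
\item If $\dim(X)=1$, then $\dim_T(Y)\geq1-6\,d(X,Y)$ for every $Y$.
\end{enumerate}
\end{cor}
\begin{proof}
The convex function $H^{-1}$ has some slope $\gamma>0$ at $s-t$. Therefore $\Cost(s,t)\geq H^{-1}(s-t)+\gamma tH(p)-p$ for all $p\in[0,1/2]$. Since $H(p)/p\to\infty$ as $p\to0$, this proves (1). For (2), use $H^*(p+\delta)\leq H(p)+\delta H'(p)$ in Proposition~\ref{prop:extract}, and note that $H'(p)/(1-H(p))<5.9$ when $p=0.07$.
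\end{proof}

\section{A robust form of Harper's theorem}\label{sec:harper}

To show that rounding is optimal, we must be able to take any function $f$ with values in $2^m$ and steer a typical input into a set of about $2^{tm}$ outputs. Harper's theorem says that a subset of $2^\ell$ of size $2^{H(p)\ell}$ has a $\delta$-neighborhood of size at least about $2^{H^*(p+\delta)\ell}$. So the level sets of $f$ have large neighborhoods. This is not enough, because these neighborhoods might pile up on a small part of the cube. We need level sets that expand into the part not yet covered.

\begin{defn}\label{def:exp}
Let $0<t\leq1$ and $L\geq1$. A subset $D$ of a cube is a \emph{$(t,L)$-expander} if for every subset $Q$ of the cube there is a subset $Q^\circ$ such that $\mu(\overline{Q^\circ})\leq L\,\mu(\overline Q)$ and
\[
\mu\bigl(Q\cap(A+D)\bigr)\geq\mu(A)^t/L\quad\text{for all }A\subseteq Q^\circ.
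\]
\end{defn}

Independent noise preserves $\mu$, so it rarely carries a typical point into a given small set. Our plan is to witness Harper's bound using noise. Let $\xi_\eta\in2^\ell$ have independent bits, each equal to $1$ with probability $\eta$. The next lemma says that noise gains at least as much entropy as Harper's theorem predicts, provided that we measure how far it takes us from the set, rather than how many bits it flips. The bit-by-bit coupling in the proof is in the style of Marton~\cite{Marton}.

\begin{lem}\label{lem:noise}
Let $A\subseteq2^\ell$ have size $2^{H(p)\ell}$, and let $p,\eta\in[0,1/2]$. Let $y$ be uniformly distributed on $A$, let $x=y+\xi_\eta$ with $\xi_\eta$ independent of $y$, and let $\gamma=\E\,d(x,A)$. Then
\[
\HH(x)\geq H^*(p+\gamma)\,\ell.
\]
\end{lem}
\begin{proof}
Number the coordinates $1,\dots,\ell$, and let $z^i=(x_1,\dots,x_i,y_{i+1},\dots,y_\ell)$. Thus $z^0=y$ and $z^\ell=x$. Given $(x_{<i},y_{>i})$, let $q_i\leq1/2$ be the conditional probability of the less likely value of $y_i$. The conditional probability that $x_i$ takes this value is $q_i*\eta$. This has two consequences.

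First, $\HH(z^i)-\HH(z^{i-1})=\E[H(q_i*\eta)-H(q_i)]$.

Second, we can turn a sample of $z^{i-1}$ into a sample of $z^i$ as follows: if bit $i$ has its more likely value, flip it with probability $\eta(1-2q_i)/(1-q_i)$. The overall probability of a flip is $\eta(1-2\E q_i)$. Performing these steps in order, we move from a point of $A$ to a point distributed like $x$. Hence $\gamma\leq\eta(1-2\bar q)$, where $\bar q=\frac1\ell\sum_i\E q_i$.

Define $p_0\in[0,1/2]$ by $H(p_0)=\frac1\ell\sum_i\E H(q_i)$. Then
\[
H(p_0)\ell=\sum_i\HH(y_i\mid x_{<i},y_{>i})\leq\sum_i\HH(y_i\mid y_{>i})=H(p)\ell,
\]
so $p_0\leq p$. Concavity of $H$ gives $p_0\leq\bar q$, and therefore $p_0+\gamma\leq p_0*\eta$. Using Lemma~\ref{lem:wz} with Jensen's inequality, and finally the concavity of $H^*$, we obtain
\begin{align*}
\frac{\HH(x)-\HH(y)}{\ell}&\geq H(p_0*\eta)-H(p_0)\\
&\geq H^*(p_0+\gamma)-H^*(p_0)\geq H^*(p+\gamma)-H^*(p).
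\end{align*}
Since $\HH(y)=H^*(p)\ell$, the lemma follows.
\end{proof}

Let $B_\alpha=\{x\in2^\ell:\wt(x)\leq\alpha\ell\}$.

\begin{lem}\label{lem:harper}
Let $0\leq\delta<\alpha$, and let $\ell$ be sufficiently large. For every $Q\subseteq2^\ell$ there is a set $Q'$ with $\mu(\overline{Q'})\leq\ell(\ell+1)\mu(\overline Q)$ such that whenever $A\subseteq Q'$ has size $2^{H(p)\ell}$, with $p\in[0,1/2]$,
\[
|Q\cap(A+B_\alpha)|\geq\frac{2^{H^*(p+\delta)\ell}}{8(\ell+1)}.
\]
\end{lem}
\begin{proof}
Consider the $\ell+1$ noise rates $\eta=j/(2\ell)$ with $0\leq j\leq\ell$. Let $Q'$ consist of those $y$ such that $\Pr(y+\xi_\eta\notin Q)\leq1/\ell$ for all of these rates. If $y$ is uniform on $2^\ell$ then so is $y+\xi_\eta$, so Markov's inequality gives the bound on $\mu(\overline{Q'})$.

Fix $A\subseteq Q'$. For $y\in A$, let $g_y(\eta)=\E\,d(y+\xi_\eta,A)$. Then $g_y(0)=0$. Coupling the two noises shows that $|g_y(\eta)-g_y(\eta')|\leq|\eta-\eta'|$. Let $\eta(y)$ be the least of our rates with $g_y(\eta)\geq\delta$, or $1/2$ if there is none. In either case, $g_y(\eta(y))\leq\delta+1/(2\ell)$.

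Choose $A'\subseteq A$ with $|A'|\geq|A|/(\ell+1)$ on which $\eta(y)$ has a constant value $\eta$. Let $x=y+\xi_\eta$, where $y$ is uniform on $A'$. We claim that
\begin{equation}\label{eq:entropy}
\HH(x)\geq H^*(p+\delta)\ell-\log(\ell+1).
\end{equation}
This is clear if $\eta=1/2$, since $x$ is then uniform. Otherwise we have $\E\,d(x,A')\geq\E\,d(x,A)\geq\delta$. Write $|A'|=2^{H(p')\ell}$ with $p'\leq p$. Lemma~\ref{lem:noise} gives $\HH(x)\geq H^*(p'+\delta)\ell$. By concavity,
\[
H^*(p+\delta)-H^*(p'+\delta)\leq H(p)-H(p')\leq\log(\ell+1)/\ell,
\]
which proves \eqref{eq:entropy}.

For each $y\in A'$, McDiarmid's inequality bounds $\Pr(d(y+\xi_\eta,A)>\alpha)$ by $\exp(-2\ell(\alpha-\delta-1/(2\ell))^2)$, which is at most $1/\ell$ for large $\ell$. So $x$ lies in $S=Q\cap(A+B_\alpha)$ with probability at least $1-2/\ell$. It follows that $\HH(x)\leq1+\log|S|+(2/\ell)\ell$. Comparing this with \eqref{eq:entropy} finishes the proof.
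\end{proof}

When $s<1$, we may also spend $1-s$ bits of information per position in choosing $X$. We spend them by adding an element of a small-bias set. That such an addition increases entropy is a known use of these sets; see, for example,~\cite{DS}. Call a list $S$ of $M$ elements of $2^\ell$ \emph{balanced} if
\[
\Bigl|\frac1M\sum_{c\in S}(-1)^{a\cdot c}\Bigr|\leq2\sqrt{\ell/M}\quad\text{for all nonzero }a\in2^\ell.
\]
The one-element list $(0^\ell)$ is balanced. Balanced lists of every length $M$ exist, as in~\cite{AR}: by Hoeffding's inequality, a random list fails with probability at most $2^\ell\cdot2e^{-2\ell}<1$.

\begin{prop}\label{prop:block}
Suppose that $0<t\leq s\leq1$ and $\delta\geq0$ satisfy \eqref{eq:star}. Let $\alpha>\delta$, and let $\ell$ be sufficiently large. If $S$ is a balanced list of length $M\geq2^{(1-s)\ell}$, then $S+B_\alpha$ is a $(t,\ell^3)$-expander in $2^\ell$.
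\end{prop}
\begin{proof}
Let $c$ be a random entry of $S$. Given $Q$, let $Q_1$ be the set of $y$ with $\Pr(y+c\in Q)\geq1/2$. By Markov's inequality, $\mu(\overline{Q_1})\leq2\mu(\overline Q)$. Let $A_1\subseteq Q_1$ be nonempty, and put $f(x)=\Pr(x+c\in A_1)$. The function $f$ vanishes outside $A_1+S$, and $\int_Qf\,d\mu\geq\mu(A_1)/2$. Since $S$ is balanced, Parseval's identity gives $\int f^2\,d\mu\leq\mu(A_1)^2+(4\ell/M)\mu(A_1)$. By the Cauchy--Schwarz inequality,
\[
\mu\bigl(Q\cap(A_1+S)\bigr)\geq\frac{1}{4\bigl(1+4\ell/(M\mu(A_1))\bigr)}\geq\frac{\min\{1,M\mu(A_1)\}}{20\ell}.
\]

Now let $Q^\circ=(Q_1)'$, from Lemma~\ref{lem:harper}. Then $\mu(\overline{Q^\circ})\leq2\ell(\ell+1)\mu(\overline Q)$. Suppose that $A\subseteq Q^\circ$ has size $2^{H(p)\ell}$, and take $A_1=Q_1\cap(A+B_\alpha)$. By Lemma~\ref{lem:harper} and \eqref{eq:star},
\[
8(\ell+1)M\mu(A_1)\geq2^{(H^*(p+\delta)-s)\ell}\geq2^{-t(1-H(p))\ell}=\mu(A)^t.
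\]
So $\mu(Q\cap(A+B_\alpha+S))\geq\mu(A)^t/(160\ell(\ell+1))$, which suffices for large $\ell$.
\end{proof}

We will need to spread our changes evenly over many blocks. Expansion passes to products by Minkowski's inequality, much as hypercontractivity does~\cite{Bonami}.

\begin{lem}\label{lem:product}
If $D_1$ is a $(t,L_1)$-expander and $D_2$ is a $(t,L_2)$-expander, then $D_1\times D_2$ is a $(t,L_1L_2)$-expander in the product of the two cubes.
\end{lem}
\begin{proof}
Write points as $(x,y)$. A \emph{row} is obtained by fixing $y$, and a \emph{column} by fixing $x$. Given $Q$, form $Q_1$ by applying the operation of Definition~\ref{def:exp} for $D_1$ in each row. Form $Q^\circ$ from $Q_1$ by applying the operation for $D_2$ in each column. Then $\mu(\overline{Q^\circ})\leq L_1L_2\,\mu(\overline Q)$.

For $A\subseteq Q^\circ$, let $f$ be the indicator function of $Q_1\cap(A+(\{0\}\times D_2))$. Let $a(x)$ be the measure of $A$ in column $x$, and let $\|\cdot\|$ be the $L^{1/t}$ norm in the variable $x$. Expansion in columns gives $\E_yf(x,y)\geq a(x)^t/L_2$. Expansion in rows, followed by Minkowski's inequality, gives
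\[
\mu\bigl(Q\cap(A+(D_1\times D_2))\bigr)\geq\frac{\E_y\|f(\cdot,y)\|}{L_1}\geq\frac{\|\E_yf(\cdot,y)\|}{L_1}\geq\frac{\|a^t\|}{L_1L_2}=\frac{\mu(A)^t}{L_1L_2}.\qedhere
\]
\end{proof}

Now we can steer inputs. Item (3) below will prevent the steering from compressing the input itself too much.

\begin{lem}\label{lem:steer}
Let $D\subseteq2^k$ be a $(t,L)$-expander. Let $B\subseteq2^k$ have $\mu(B)\geq a>0$, and let $f\colon B\to2^m$. There are a set $U\subseteq2^k$ with $\mu(U)\geq a/(4L)$ and a map $\pi\colon U\to B$ such that
\begin{enumerate}
\item $x+\pi(x)\in D$ for all $x\in U$;
\item $f\circ\pi$ takes at most $\lceil2^{tm}\rceil$ values;
\item $\mu\{x\in U:\sigma\preceq\pi(x)\}\leq3\cdot2^{-t|\sigma|}$ for every string $\sigma$ with $|\sigma|\leq k$.
\end{enumerate}
\end{lem}
\begin{proof}
We define $\pi$ one point at a time, starting from $U=\emptyset$. At any moment, let $\nu(\sigma)$ be the measure in (3). Call $\sigma$ \emph{heavy} if $\nu(\sigma)\geq2^{-t|\sigma|}$, and \emph{full} if $\nu(\sigma)\geq2\cdot2^{-t|\sigma|}$. We will never choose a value of $\pi$ that has a full prefix. As a point has measure $2^{-k}\leq2^{-t|\sigma|}$, this ensures (3).

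The construction runs in rounds, for as long as $\mu(U)<a/(4L)$. At the start of a round, let $Q=\overline U$, so that $\mu(\overline{Q^\circ})<a/4$. Summing over the minimal heavy strings $\sigma$, we see that the points with a heavy prefix have measure
\[
\sum2^{-|\sigma|}\leq\sum\nu(\sigma)\leq\mu(U)<a/4.
\]
So there is a set $B'\subseteq B\cap Q^\circ$ with $\mu(B')\geq a2^{-m-1}$, on which $f$ is constant, and in which no point has a heavy prefix. During the round, as long as there are $x\notin U$ and $y\in B'$ such that $x+y\in D$ and $y$ has no full prefix, we add such an $x$ to $U$ and set $\pi(x)=y$.

At the end of the round, let $B''$ be the set of points of $B'$ with no full prefix. If $\mu(B'')\geq\mu(B')/2$, note that all of $Q\cap(B''+D)$ was added to $U$ in this round. So $\mu(U)$ grew by at least $(\mu(B')/2)^t/L$. If $\mu(B'')<\mu(B')/2$, consider the shortest full prefixes $\sigma$ of the points of $B'\setminus B''$. They are pairwise incomparable, and none was heavy at the start of the round. So $\mu(U)$ grew by at least
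\[
\sum2^{-t|\sigma|}\geq\Bigl(\sum2^{-|\sigma|}\Bigr)^t\geq(\mu(B')/2)^t.
\]
In both cases the growth is at least $2^{-tm}a/(4L)$. Hence there are at most $\lceil2^{tm}\rceil$ rounds, and each contributes one value of $f\circ\pi$.
\end{proof}

Before turning to infinite sequences, we record what this says about deterministic condensers.

\begin{cor}\label{cor:finite}
Let $0<\delta<\alpha<1/2$ and $t=\Rate(1,\delta)$. For every $f\colon2^n\to2^m$ there is a set $T$ of at most $\lceil2^{tm}\rceil$ outputs such that all but a fraction $2^{-\Omega(n)}$ of the strings $x\in2^n$ satisfy $d(x,f^{-1}(T))\leq\alpha$. The implicit constant depends only on $\delta$ and $\alpha$.
\end{cor}
\begin{proof}
Pick $\alpha'\in(\delta,\alpha)$. For large $n$, the ball $B_{\alpha'}$ is a $(t,n^3)$-expander, by Proposition~\ref{prop:block} with $s=1$ and $S=(0^n)$. Apply Lemma~\ref{lem:steer} with $B=2^n$, and let $T=f(\pi(U))$. Then $\mu(U)\geq1/(4n^3)$, so by Lemma~\ref{lem:conc} all but an exponentially small fraction of strings are within $\alpha-\alpha'$ of $U$.
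\end{proof}

The exponent cannot be improved as $\alpha\to\delta$. If $f$ rounds to a covering code of radius $p$, then at most $|T|\,2^{H^*(p+\alpha)n}$ strings are within $\alpha$ of $f^{-1}(T)$.

\section{Decreasing the dimension of a Turing degree}\label{sec:lower}

The sharpness of our bounds is a consequence of the following theorem.

\begin{thm}\label{thm:build}
Let $0<t<1$ and $t\leq s\leq1$, and put $\delta=\Cost(s,t)$. For every Martin-L\"of random $R$, there are sequences $C$ and $G$ such that $\dim_P(C)\leq1-s$, the upper density of $G$ is at most $\delta$, and $R+C+G\in\M_t$. If $s=1$, we can take $C=0^\omega$.
\end{thm}

We first explain the idea. As in Miller's proof~\cite{Miller}, we use forcing, and for each functional $\Phi$ we either make it diverge or compress some initial segment of its output. Suppose that we aim at the first $m$ bits of output. If $\Phi$ were total and read only $O(m)$ bits, Lemma~\ref{lem:steer} would essentially finish the job. There are three difficulties.

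First, $\Phi$ may converge only on oracles that have been specially prepared. We make the preparation part of the computation: given $W$, we search for permitted changes to $W$, all of them far beyond position $m$, that make $\Phi$ converge. If this search fails on $R$, we can force divergence. If it succeeds on $R$, then it must succeed on a set of non-negligible measure, because $R$ is random. We then steer $R$ into that set.

Second, the use of $\Phi$ need not be bounded in terms of $m$. But there are only $2^m$ outputs, so concentration of measure lets us control everything beyond a large multiple of $m$ with a tiny density of changes. As a result, the steering and the search spend their budgets at different scales, and their costs do not add up.

Third, we must not compress $R+C+G$ itself below rate $t$. To avoid this, we limit the measure of the inputs that are sent above any one string. This is the device of Frostman's lemma; see Reimann~\cite{Reimann} for its effective theory.

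Fix $s,t,\delta$, and $R$ as in Theorem~\ref{thm:build}. In this section, a \emph{pair} $(C,G)$ consists of two sequences with only finitely many $1$'s. If $s=1$, we also require that $C=0^\omega$.

\begin{defn}
A \emph{condition} is a tuple $P=(C_0,G_0,n_0,\alpha_0,\beta_0,u_0)$ with the following properties. The numbers $\alpha_0>\delta$, $\beta_0>1-s$, and $u_0\in(0,t)$ are rational. The pair $(C,G)=(C_0,G_0)$ is zero from position $n_0$ on, and for all $i\geq n_0$ it satisfies
\begin{equation}\label{eq:obey}
\wt(G\uhr i)\leq\alpha_0i,\qquad K(C\uhr i)\leq\beta_0i,\qquad K((R+C+G)\uhr i)\geq u_0i.
\end{equation}
A pair $(C,G)$ \emph{obeys} $P$ if it agrees with $(C_0,G_0)$ below $n_0$ and satisfies \eqref{eq:obey} for all $i\geq n_0$. A condition $P'=(C',G',n',\alpha',\beta',u')$ \emph{extends} $P$ if $(C',G')$ obeys $P$ and $n'\geq n_0$, $\alpha'\leq\alpha_0$, $\beta'\leq\beta_0$, $u'\geq u_0$.
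\end{defn}

If $P'$ extends $P$, then every pair that obeys $P'$ obeys $P$. Also, for any pair $(C,G)$ and any allowed $\alpha,\beta,u$, the tuple $(C,G,n,\alpha,\beta,u)$ is a condition for all large $n$. This is because $R+C+G$ is a finite variant of $R$ and $u<1$. So conditions exist, and their parameters can be tightened at will.

\begin{lem}\label{lem:key}
Let $P$ be a condition, $\Phi$ a Turing functional, $t'>t$, and $m_0\in\omega$. There are $m\geq m_0$ and an extension $P'=(C',G',n',\alpha',\beta',u')$ of $P$ such that one of the following holds.
\begin{enumerate}
\item $\Phi^{R+C+G}\uhr m$ diverges for every pair $(C,G)$ that obeys $P'$.
\item $\Phi^{R+C'+G'}\uhr m$ converges, with use at most $n'$, to a string $\tau$ with $K(\tau)\leq t'm$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $P=(C_0,G_0,n_0,\alpha_0,\beta_0,u_0)$. Choose rationals
\[
\alpha\in(\delta,\alpha_0),\qquad\beta\in(1-s,\beta_0),\qquad u\in(u_0,t),\qquad r\in(t,\min\{t',1\}).
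\]
Then choose an integer $N\geq4$ so large that $\eps=1/N$ satisfies
\begin{gather*}
\alpha+3\eps\leq\alpha_0,\qquad\beta+2\eps\leq\beta_0,\qquad u_0\leq u-\eps,\qquad u+\eps<t,\\
r+2\eps\leq t',\qquad u_0<r-H(2\eps).
\end{gather*}
These choices are now fixed. Constants in asymptotic notation may depend on them, and on $P$, $\Phi$, and $R$, but on nothing chosen later. For each sufficiently large $\ell$, we use the scales
\[
m=N\ell,\qquad k=N^4\ell,\qquad k'=2Nk.
\]
In particular, we assume that $m\geq m_0$, that $n_0\leq\eps\ell$, and that
\[
P_\ell=(C_0,G_0,k',\alpha,\beta,u+\eps)
\]
is a condition. It extends $P$.

If $s=1$, let $S=(0^\ell)$. Otherwise, let $S$ be the first balanced list in $2^\ell$ of length $2^{\lceil\beta\ell\rceil}$. The interval $[\ell,k)$ consists of $b=N^4-1$ blocks of length $\ell$. By Proposition~\ref{prop:block} and Lemma~\ref{lem:product}, the set $D=(S+B_\alpha)^b$ is a $(t,\ell^{3b})$-expander in $2^{[\ell,k)}$. Since $r>t$, it is also an $(r,\ell^{3b})$-expander.

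Steps 1 and 2 are carried out for every $\rho\in2^\ell$, effectively in $\ell$ and $\rho$. They do not refer to $R$.

\smallskip\noindent\emph{Step 1: searching for convergence.}
Call strings $(c,g)$ of a common length at least $k'$ \emph{legal} if they agree with $(C_0,G_0)$ below $k'$ and
\[
\wt(g\uhr i)\leq\alpha i,\qquad K(c\uhr i)\leq\beta i\qquad\text{for }k'\leq i\leq|c|.
\]
If $s=1$, we also require $c$ to be zero. Legality is a c.e.\ property.

We enumerate an open set $A\subseteq[\rho]$, one cylinder at a time. Each cylinder receives a legal \emph{label} $(c,g)$, and for $W$ in that cylinder we put $F(W)=W+c+g$. At any moment, let
\[
\nu(\sigma)=\mu\{W\in A:\sigma\prec F(W)\},
\]
and call $\sigma$ \emph{saturated} if $|\sigma|\geq k'$ and $\nu(\sigma)\geq2^{-u|\sigma|}$.

Enumerate the triples $(w,c,g)$ of strings of a common length such that $\rho\preceq w$, the strings $(c,g)$ are legal, and $\Phi^{w+c+g}\uhr m$ converges. When a triple appears, let $n$ be the greatest length seen so far, and consider in turn each $w'\in2^n$ that extends $w$. If $[w']$ is disjoint from $A$ and $w'+c+g$ has no saturated prefix, add $[w']$ to $A$ with label $(c,g)$. Halt as soon as $\mu(A)\geq2^{-\ell}\ell^{-2}$.

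At all times,
\begin{equation}\label{eq:frostman}
\nu(\sigma)\leq2\cdot2^{-u|\sigma|}\quad\text{whenever }|\sigma|\geq k'.
\end{equation}
For $|\sigma|\leq n$, this is because $\nu(\sigma)$ grows only while $\sigma$ is unsaturated, and then by $2^{-n}\leq2^{-u|\sigma|}$. For $|\sigma|>n$, it follows from $\nu(\sigma)=2^{n-|\sigma|}\nu(\sigma\uhr n)$.

Over all $\rho\in 2^\ell$ together, at most $2^{ui}$ strings of length $i$ ever become saturated, since they account for disjoint sets of measure at least $2^{-ui}$. These strings can be enumerated from $\ell$ and $i$, and $\ell\leq i$. So for large $\ell$,
\begin{equation}\label{eq:saturated}
K(\sigma)\leq u|\sigma|+O(\log|\sigma|)<(u+\eps)|\sigma|\quad\text{for every saturated }\sigma.
\end{equation}

\smallskip\noindent\emph{Step 2: steering.}
Suppose that Step 1 halts, with $n$ as the greatest length seen. For $W\in A$, let $\Psi(W)=\Phi^{F(W)}\uhr m$. Membership in $A$, the label, and $\Psi$ depend only on $W\uhr n$. So we may apply them, and $F$, to strings of length $\bar n=Nn$. Write the extensions of $\rho$ of length $\bar n$ as $\rho vz$, with \emph{head} $v\in2^{[\ell,k)}$ and \emph{tail} $z\in2^{[k,\bar n)}$.

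Let $B$ be the set of heads $v$ for which at least a fraction $\ell^{-2}/2$ of the tails $z$ have $\rho vz\in A$. Then $\mu(B)\geq\ell^{-2}/2$. For $v\in B$, let $f(v)$ be the least among the most frequent values of $\Psi(\rho vz)$. Search for $U$ and $\pi\colon U\to B$ as in Lemma~\ref{lem:steer}, for the expander $D$ and the exponent $r$, with $\mu(U)\geq1/(8\ell^{3b+2})$.

Call a head $x$ \emph{bad} if it differs from every point of $U$ in more than $\ell^{2/3}$ places. By Lemma~\ref{lem:conc}, the bad heads have measure at most
\[
8\ell^{3b+2}\exp(-\ell^{4/3}/k)\leq\ell^{-2}.
\]
If $x$ is not bad, let $\hat x$ be the first point of $U$ that differs from it in at most $\ell^{2/3}$ places.

For $v\in B$, let $T_v$ be the set of tails $z$ such that $\rho vz\in A$, $\Psi(\rho vz)=f(v)$, and
\begin{equation}\label{eq:tail}
K(F(\rho vz)\uhr i)\geq(u-\eps)i\quad\text{for }k'\leq i\leq\bar n.
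\end{equation}
This finite set is uniformly co-c.e. The first two requirements hold for at least a fraction $2^{-m-1}\ell^{-2}$ of the tails. By \eqref{eq:frostman} and Kraft's inequality, the points of $A$ that violate \eqref{eq:tail} have measure at most
\[
\sum_{|\sigma|\geq k'}2\cdot2^{-K(\sigma)-\eps|\sigma|}\leq2^{1-\eps k'}=2^{1-2k}.
\]
So \eqref{eq:tail} removes at most a fraction $2^{1-k}$ of the tails for any one head. Hence $\mu(T_v)\geq2^{-2m}$ for large $\ell$.

Measure the distance between tails by giving position $j$ the weight $1/(j+1)$. The squares of these weights sum to at most $1/k$. Two tails within distance $\eps$ differ in at most $\eps i$ positions below $i$, for every $i$. Call $z$ \emph{bad for $v$} if its distance from $T_v$ exceeds $\eps$. This is a c.e.\ property, because $T_v$ is co-c.e. By Lemma~\ref{lem:conc}, the tails that are bad for $v$ have measure at most
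\[
2^{2m}e^{-\eps^2k}=2^{2m}e^{-Nm}\leq\ell^{-2}.
\]

\smallskip\noindent\emph{Step 3: a Solovay test.}
For each $\rho\in2^\ell$, enumerate into $V_\ell$
\begin{itemize}
\item every cylinder added to $A$, except one that causes Step 1 to halt;
\item if Step 1 halts, every $[\rho x]$ such that $x$ is a bad head;
\item if Step 1 halts, every $[\rho xz]$ such that $x$ is not bad and $z$ is bad for $\pi(\hat x)$.
\end{itemize}
The sets $V_\ell$ are uniformly c.e., and $\mu(V_\ell)\leq3\ell^{-2}$. So we can fix a large $\ell$ with $R\notin V_\ell$. From now on, $\rho=R\uhr\ell$.

\smallskip\noindent\emph{Case 1: Step 1 does not halt.}
Then $A\subseteq V_\ell$, so $R\notin A$. We claim that $P'=P_\ell$ satisfies (1). Suppose that $(C,G)$ obeys $P_\ell$ and that $\Phi^{R+C+G}\uhr m$ converges. Take $n_1\geq k'$ beyond the use and beyond all $1$'s of $C$ and $G$. The triple $(R\uhr n_1,C\uhr n_1,G\uhr n_1)$ appears in Step 1, and we then consider an initial segment of $R$. It is not added to $A$, so $R+C+G$ has a saturated prefix. By \eqref{eq:saturated}, the pair $(C,G)$ does not obey $P_\ell$, a contradiction.

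\smallskip\noindent\emph{Case 2: Step 1 halts.}
Write $R\uhr\bar n=\rho xz$. Since $R\notin V_\ell$, the head $x$ is not bad, and $z$ is not bad for $v=\pi(\hat x)$. Choose $z'\in T_v$ within distance $\eps$ of $z$. Let $W$ begin with $\rho vz'$ and agree with $R$ afterwards. Then $W\in A$; let $(c,g)$ be its label. Put $Y=F(W)$ and $\tau=f(v)$, so that $\Phi^Y\uhr m=\tau$ with use at most $n$.

We can compute $f$ and $\pi$ from $\ell$ and $\rho$. So Lemma~\ref{lem:steer}(2) gives
\[
K(\tau)\leq\ell+rm+O(\log\ell)\leq(r+2\eps)m\leq t'm.
\]

Since $\hat x+v\in D$, we can write $W=R+C_1+G_1+J$, as follows. The sequences $C_1$ and $G_1$ vanish outside $[\ell,k)$. Each of the $b$ blocks of $C_1$ lies in $S$, and each block of $G_1$ lies in $B_\alpha$. The sequence $J$ equals $x+\hat x$ on the head, $z+z'$ on the tail, and $0$ elsewhere. Thus $\wt(J\uhr i)\leq\ell^{2/3}+\eps i$ for all $i$. Define the pair
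\[
C'=c+C_1,\qquad G'=g+G_1+J.
\]
It vanishes from $\bar n$ on, and $R+C'+G'=Y$. It remains to show that $(C',G')$ obeys $P$, for then $P'=(C',G',\bar n,\alpha_0,\beta_0,u_0)$ satisfies (2).

Below $\ell$, the pair agrees with $(C_0,G_0)$. So it is enough to verify \eqref{eq:obey} for $i>\ell$. Note that fewer than $i/\ell$ of the $b$ blocks begin below $i$.

\emph{The weight of $G'$.} Regard $c$ and $g$ as padded with $0$'s. If $i\leq k'$, then $\wt(g\uhr i)\leq n_0\leq\eps i$ and $\wt(G_1\uhr i)\leq\alpha i$. If $i>k'$, then $\wt(g\uhr i)\leq\alpha i$ and $\wt(G_1)\leq k\leq\eps i$. Either way,
\[
\wt(G'\uhr i)\leq(\alpha+2\eps)i+\ell^{2/3}\leq\alpha_0i.
\]

\emph{The complexity of $C'$.} If $i\leq k'$, then $C'\uhr i=(C_0+C_1)\uhr i$. We describe this string by $\ell$, $i$, and fewer than $i/\ell$ indices in $S$, using at most $\beta i+O(\log i)$ bits. If $i>k'$, then $K(c\uhr i)\leq\beta i+O(\log i)$ by legality, and $C_1$ can be given with $k+O(\log i)$ bits. Either way,
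\[
K(C'\uhr i)\leq(\beta+\eps)i+O(\log i)\leq\beta_0i.
\]

\emph{The complexity of $Y$.} For $k'\leq i\leq\bar n$, we have $K(Y\uhr i)\geq u_0i$ by \eqref{eq:tail}. For $i>\bar n$, the strings $Y\uhr i$ and $R\uhr i$ differ in at most $n+\eps i\leq2\eps i$ places. As $R$ is random,
\[
K(Y\uhr i)\geq(1-H(2\eps))i-O(\log i)\geq u_0i.
\]

Finally, let $\ell<i<k'$, and put $j=\min\{i,k\}-\ell$. Here $Y\uhr i$ equals $(W+C_0+G_0)\uhr i$. So from $Y\uhr i$ and $\ell$ we can compute $W\uhr i$, hence $\rho$, the map $\pi$, and the first $j$ bits of $v$. By Lemma~\ref{lem:steer}(3), this leaves at most $3\cdot2^{k-\ell-rj}$ candidates for $\hat x$. A further $o(\ell)$ bits recover $x$ from $\hat x$. If $i>k$, a further $H(\eps)i+O(\log i)$ bits recover $R$ from $W$ on $[k,i)$. We have now described $R\uhr\max\{i,k\}$, so
\[
\max\{i,k\}\leq K(Y\uhr i)+k-\ell-rj+H(\eps)i+o(\ell).
\]
Since $\max\{i,k\}-k+\ell=i-j$ and $j\leq i$, it follows that
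\[
K(Y\uhr i)\geq i-(1-r)j-H(\eps)i-o(\ell)\geq(r-H(\eps))i-o(\ell)\geq u_0i.
\]
So $(C',G')$ obeys $P$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:build}]
Build a sequence of conditions, each extending the one before, whose lengths tend to infinity and whose last three parameters tend to $\delta$, $1-s$, and $t$. Along the way, apply Lemma~\ref{lem:key} once for each functional $\Phi$ and each $m_0\geq1$, with $t'=t+1/m_0$. Let $C$ and $G$ be the limits of the pairs, and let $Y=R+C+G$.

Each instance of \eqref{eq:obey} concerns a finite initial segment. So $C$ and $G$ satisfy \eqref{eq:obey} for every condition in the sequence, from the length of that condition on. Hence $G$ has upper density at most $\delta$, $\dim_P(C)\leq1-s$, and $\dim(Y)\geq t$. If $s=1$, then $C=0^\omega$.

Suppose that $\Phi^Y$ is total. Each computation of $\Phi^Y\uhr m$ reads a finite initial segment of $Y$, which is already present in all late enough conditions. The pairs of those conditions obey the earlier ones. So alternative (1) of Lemma~\ref{lem:key} never occurred for $\Phi$. Thus for every $m_0$ there is an $m\geq m_0$ with $K(\Phi^Y\uhr m)\leq(t+1/m_0)m$, and $\dim(\Phi^Y)\leq t$. We conclude that $t\leq\dim(Y)\leq\dim_T(Y)\leq t$.
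\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2) and (3)]
If $t=1$, then $s=1$ and $\Cost(1,1)=0$, so we can let $Y=X$ be any sequence of dimension $1$. If $t=0$, then $\Cost(s,0)=H^{-1}(s)$. Take $Y=0^\omega$, and let $X$ be a Bernoulli $H^{-1}(s)$-random. It has dimension $s$ and density $H^{-1}(s)$; see \cite[Section 2]{Goh}. When $s=1$, any $X$ of dimension $1$ will do, since it is at distance $0$ from a random and so has density $1/2$.

Now let $0<t<1$. Take $R$, $C$, and $G$ as in Theorem~\ref{thm:build}, and put $X=R+C$ and $Y=X+G$. Then $Y\in\M_t$ and $d(X,Y)\leq\Cost(s,t)$. Since $K(R\uhr i)\leq K(X\uhr i)+K(C\uhr i)+O(1)$, the dimension $s'$ of $X$ is at least $s$. By part (1), $d(X,Y)\geq\Cost(s',t)$. As $\Cost$ is strictly increasing in its first argument, $s'=s$ and $d(X,Y)=\Cost(s,t)$.

For (3), given $X\in\A_1$, choose a Martin-L\"of random $R$ with $d(X,R)=0$. Theorem~\ref{thm:build} gives $Y=R+G\in\M_t$, and $d(X,Y)=d(R,Y)=\Cost(1,t)$.
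\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
For $t\in[0,s]$, we have $\Cost(s,t)\leq\delta$ if and only if $t\geq\Rate(s,\delta)$. So Theorem~\ref{thm:main}(1) rules out all values of $\dim_T(Y)$ below $\Rate(s,\delta)$. Parts (2) and (3) realize every value in $[\Rate(s,\delta),s]$, starting from any given $X$ when $s=1$.
\end{proof}

For $s<1$, Theorem~\ref{thm:main} gives the minimum of $d(X,\M_t)$ over $X\in\A_s$. We have not determined the maximum, which would be the counterpart for Turing degrees of the main theorem of~\cite{Goh}.

\begin{question}
Let $0<t\leq s<1$. What is $\sup_{X\in\A_s}d(X,\M_t)$? What is $d(X,\M_t)$ when $X$ is a Bernoulli $H^{-1}(s)$-random?
\end{question}

\end{document}
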